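# An elementary proof of the Phillips–Weaver structure theorem for Finsler modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Phillips and Weaver determined the structure of modules with a C\*-algebra valued norm. In particular, over an algebra with no nonzero commutative ideal, every such module is a Hilbert module. Their proof uses excision of pure states, a norm formula of Akemann, and Kadison's transitivity theorem. We give a short proof of the full theorem that uses none of these. It also shows that the inner product exists for algebraic reasons, with no need for the triangle inequality, completeness or positivity.

## 1. The theorem and what is new

Let $A$ be a complex C\*-algebra, not necessarily unital. Ideals are closed and two-sided. Modules are complex vector spaces with a bilinear left action.

A *Finsler $A$-module* is a module $E$ with a map $\rho:E\to A_+$ such that

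- **(F1)** $\|x\|:=\|\rho(x)\|$ is a complete norm on $E$;
- **(F2)** $\rho(ax)^2=a\rho(x)^2a^*$ for all $a\in A$ and $x\in E$.

Isomorphisms are linear module bijections that preserve $\rho$. Every Hilbert module is a Finsler module with $\rho(x)=\langle x,x\rangle^{1/2}$. We call a Finsler module *Hilbert* if it arises in this way. Its inner product is then unique, by polarization. For an ideal $K$, let $KE$ be the closed span of $\{kx:k\in K,\ x\in E\}$. Given linear maps $\psi_j:V_j\to V_0$ for $j=1,2$, write
$$V_1\oplus_{V_0}V_2=\{(v_1,v_2):\psi_1(v_1)=\psi_2(v_2)\}.$$

Let $I$ be the largest commutative ideal of $A$. Let $J$ be the intersection of the kernels of the characters of $A$ that do not vanish on $I$. (An empty intersection means $A$.) Put
$$A_1=A/J,\qquad A_2=A/I,\qquad A_0=A/(I+J),$$
and let $\varphi_j:A_j\to A_0$ be the quotient maps, with kernels $K_j$. Section 2 checks that $I$ exists, that $A_1$ and $A_0$ are commutative, and that $A\cong A_1\oplus_{A_0}A_2$. Section 4 shows that quotients $E/KE$ are Finsler $A/K$-modules.

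**Theorem A** (Phillips–Weaver [PW, Theorem 17 and Corollary 18]).

(a) *Let $E_1$ be a Finsler $A_1$-module, and let $E_2$ and $E_0$ be Hilbert modules over $A_2$ and $A_0$. For $j=1,2$, let $\psi_j:E_j\to E_0$ be continuous linear maps inducing Finsler module isomorphisms $E_j/K_jE_j\to E_0$. Then $E_1\oplus_{E_0}E_2$, with coordinatewise action and $\rho$, is a Finsler $A$-module.*

(b) *Every Finsler $A$-module is isomorphic to one of this form.*

(c) *All Finsler $A$-modules are Hilbert if and only if $A$ has no nonzero commutative ideal.*

### Previous work

To my knowledge, the only proof in the literature is the original one. Later work such as [ACM] quotes the result. In the numbering of the arXiv version of [PW], the proof runs as follows.

1. Excision of pure states [AAP] gives Akemann's formula for the distance between positive elements (Theorem 4), and hence the continuity of $\rho$ (Corollary 5).
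2. A second use of excision, together with Akemann's formula, constructs quotient modules (Lemma 12).
3. Kadison transitivity and these quotients give the parallelogram law modulo $I$ (Lemmas 14 and 15).
4. Polarization and the continuity of $\rho$ give the inner product (Lemma 13).
5. The pieces are glued together (Lemma 16).

Continuity can be removed from step 4 by Šemrl's algebraic version [Š] of the Jordan–von Neumann theorem [JvN]. That result assumes the parallelogram law, so it does not help with steps 2 and 3.

### What is new

We eliminate step 1. We replace step 3 by one identity, (4) below, which holds in $E$ itself and needs neither transitivity nor quotient modules. We replace step 2 by a computation of the quotient norm, which gives the triangle inequality and completeness together.

Since (4) does not involve the norm, we obtain a stronger form of the central assertion.

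**Theorem B.** *Let $E$ be any $A$-module and let $q:E\to A$ be any map with self-adjoint values such that*
$$q(ax)=a\,q(x)\,a^*\qquad(a\in A,\ x\in E).\tag{1}$$
*Then*
$$\langle x,y\rangle=\frac14\sum_{k=0}^3 i^k q(x+i^ky)+I\ \in A/I\tag{2}$$
*is $\mathbb C$-linear and $A$-linear in $x$, and satisfies $\langle y,x\rangle=\langle x,y\rangle^*$ and $\langle x,x\rangle=q(x)+I$.*

Several ideas are borrowed. Placing two vectors in one cyclic submodule is the idea of [PW, Lemmas 14 and 15], where it is done in a quotient module, using elements supplied by transitivity. The polarization step is a case of Šemrl's theorem, which we prove in full. Section 4 combines the textbook formula for the norm of a quotient C\*-algebra with the inverse square root device that Paschke [P] used for bounded module maps.

We assume only the following basic facts, all in [M]:

- the continuous functional calculus and the order on a C\*-algebra;
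- ideals have approximate units of positive contractions, and quotients by ideals are C\*-algebras;
- irreducible representations separate points, and every nonzero vector in one is cyclic;
- an irreducible representation is zero or irreducible on each ideal, and is one-dimensional if the algebra is commutative.

## 2. Preliminaries

**Adjoining a unit.** Let $\tilde A=A\oplus\mathbb C1$ be $A$ with a new unit adjoined. Modules and representations of $A$ extend to $\tilde A$.

Equation (1) then holds for all $a\in\tilde A$. Indeed, $d=q(ax)-aq(x)a^*$ is a self-adjoint element of $A$, and $bdb^*=q(bax)-q(bax)=0$ for all $b\in A$. Taking $b=d$ gives $d^3=0$, so $d=0$. In particular, $q(\lambda x)=|\lambda|^2q(x)$ for $\lambda\in\mathbb C$.

**Fibre products.** If $U,V$ are subspaces of a vector space $W$ and $U\cap V=0$, then the natural map
$$W\longrightarrow W/V\oplus_{W/(U+V)}W/U\tag{3}$$
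is bijective. Injectivity is clear. If $w_1-w_2=u+v$ with $u\in U$ and $v\in V$, then $w_1-v=w_2+u$ maps to $(w_1+V,w_2+U)$.

**The ideals $I$ and $J$** (as in [PW]). Define $I$ as the intersection of the kernels of the irreducible representations of dimension greater than one. For $d\in I$ and $a\in A$, every irreducible representation kills $da-ad$, so $I$ is central. An irreducible representation that is nonzero on a commutative ideal is one-dimensional, so $I$ contains every commutative ideal. Thus $I$ is the largest one.

Characters kill commutators, so $A_1$ and $A_0$ are commutative. Every irreducible representation kills $I$ or $J$, so $I\cap J=0$. By (3), we may identify the C\*-algebras $A$ and $A_1\oplus_{A_0}A_2$.

## 3. Proof of Theorem B

### Step 1: the parallelogram law holds modulo $I$

Put
$$D(x,y)=q(x+y)+q(x-y)-2q(x)-2q(y).$$
Expanding with (1) gives, for $a,b\in\tilde A$ and $x,y,z\in E$,
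$$D(ax,ay)=aD(x,y)a^*,\qquad D(az,bz)=0.$$
Let $\pi$ be an irreducible representation of dimension greater than one. We must show that $\pi(D(x,y))=0$.

Some self-adjoint $c\in\tilde A$ has nonscalar image under $\pi$. After subtracting a real scalar, we may assume that $\pi(c)$ has both positive and negative spectrum. The positive and negative parts $u=c_+$ and $v=c_-$ then satisfy $uv=vu=0$, and $\pi(u^2)$ and $\pi(v^2)$ are nonzero. A nonzero vector in the range of $\pi(v^2)$ is cyclic, so there is $s\in A$ such that $n=u^2sv^2$ has $\pi(n)\ne0$.

Given $x,y\in E$, put $z=usv^2x+vy$. Since $uv=vu=0$,
$$\boxed{\,nx=uz,\qquad ny=(u^2sv)z.\,}\tag{4}$$
Thus $nx$ and $ny$ are multiples of one vector, and so
$$nD(x,y)n^*=D(nx,ny)=0.$$

Replacing $x,y$ by $ax,ay$ gives $naD(x,y)a^*n^*=0$ for all $a\in A$. Fix a nonzero vector $\eta$ in the range of $\pi(n^*)$. Then the quadratic form of $\pi(D(x,y))$ vanishes on the dense subspace $\pi(A)\eta$. Hence $\pi(D(x,y))=0$. Since $\pi$ was arbitrary, $D(x,y)\in I$.

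### Step 2: polarization

Directly from (2), and from (1) for $\tilde A$, we have
$$\langle x,x\rangle=q(x)+I,\quad \langle y,x\rangle=\langle x,y\rangle^*,\quad \langle ix,y\rangle=i\langle x,y\rangle,\quad\langle0,y\rangle=0,$$
and
$$\langle ax,ay\rangle=a\langle x,y\rangle a^*\qquad(a\in\tilde A).\tag{5}$$

By Step 1, $\frac14\sum_k i^kD(x+i^ky,w)\in I$. This says that
$$\langle x+w,y\rangle+\langle x-w,y\rangle=2\langle x,y\rangle .$$
So $\langle\,\cdot\,,y\rangle$ preserves midpoints and $0$, and is therefore additive. By symmetry the form is also additive in the second variable.

Now apply (5) to $1+a$, expand, and cancel using (5):
$$\langle ax,y\rangle+\langle x,ay\rangle=a\langle x,y\rangle+\langle x,y\rangle a^*.$$
Replace $a$ by $ia$ and divide by $i$:
$$\langle ax,y\rangle-\langle x,ay\rangle=a\langle x,y\rangle-\langle x,y\rangle a^*.$$
Adding gives $\langle ax,y\rangle=a\langle x,y\rangle$ for all $a\in\tilde A$, scalars included. ∎

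Taking $q=\rho^2$, we have already proved that every Finsler module is Hilbert when $I=0$.

## 4. Quotients

**Lemma.** *Let $E$ be a Finsler $A$-module and $K$ an ideal. Then $\rho(x+KE):=\rho(x)+K$ is well defined and makes $E/KE$ a Finsler $A/K$-module, whose norm is the quotient norm. If $K\supseteq I$, this module is Hilbert.*

*Proof.* By (F2), extended to $\tilde A$, and the C\*-identity,
$$\|ax\|=\|a\rho(x)\|\le\|a\|\,\|x\|\qquad(a\in\tilde A).\tag{6}$$
In particular, $KE$ is a submodule and $E/KE$ is an $A/K$-module.

Let $(e_\lambda)$ be an approximate unit of positive contractions for $K$. For $M=E$ or $M=A$, and $m\in M$, we have
$$\|m+KM\|=\lim_\lambda\|(1-e_\lambda)m\|.$$
Indeed, each term on the right is at least $\|m+KM\|$. On the other hand, $(1-e_\lambda)w\to0$ for every $w\in KM$, so $\limsup\|(1-e_\lambda)m\|\le\|m-w\|$.

Apply this formula to $ax\in E$ and to $a\rho(x)\in A$. The two limits agree by (6), and $KA=K$, so
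$$\|ax+KE\|=\|a\rho(x)+K\|\qquad(a\in\tilde A).\tag{7}$$

Suppose that $x-y\in KE$. Let $\varepsilon>0$ and take $a=(\rho(x)^2+\varepsilon)^{-1/2}\in\tilde A$. Since $ax-ay\in KE$, (7) gives
$$\|a\rho(y)+K\|=\|a\rho(x)+K\|\le1.$$
Thus in $\tilde A/K$ we have $a\rho(y)^2a\le1$, that is, $\rho(y)^2\le\rho(x)^2+\varepsilon$. Let $\varepsilon\to0$, exchange $x$ and $y$, and take square roots. This gives $\rho(x)+K=\rho(y)+K$, so $\rho$ descends to $E/KE$.

By (7) with $a=1$, the resulting norm is the Banach quotient norm, which proves (F1). Axiom (F2) is inherited.

Finally, let $K\supseteq I$. Take the form of Theorem B for $q=\rho^2$ and reduce it modulo $K$. By (2) and what we just proved, it depends only on the classes of its arguments in $E/KE$. It is the required inner product. ∎

## 5. Proof of Theorem A

**(a)** The hypothesis gives $\psi_j(ax)=\varphi_j(a)\psi_j(x)$ and $\rho(\psi_j(x))=\varphi_j(\rho(x))$. By the first identity, $E_1\oplus_{E_0}E_2$ is a module over $A=A_1\oplus_{A_0}A_2$. By the second, $\rho(x_1,x_2)=(\rho(x_1),\rho(x_2))$ lies in $A_+$.

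Axiom (F2) holds coordinatewise. The associated norm is $\max(\|x_1\|,\|x_2\|)$. It is complete because the fibre product is closed in $E_1\oplus E_2$.

**(b)** Given $E$, put
$$E_1=E/JE,\qquad E_2=E/IE,\qquad E_0=E/(I+J)E.$$
By the Lemma these are Finsler modules over $A_1,A_2,A_0$, and the last two are Hilbert. The natural surjection $\psi_j:E_j\to E_0$ is contractive. Its kernel is the image of $(I+J)E$, in which the products $kx$ with $k\in K_j$ and $x\in E_j$ span a dense subspace. So the kernel is $K_jE_j$. The induced bijection $E_j/K_jE_j\to E_0$ preserves the action and $\rho$ by construction.

The natural module map $\Phi:E\to E_1\oplus_{E_0}E_2$ preserves $\rho$, so it is isometric. In particular, $IE\cap JE=0$. For $x\in IE$ and $y\in JE$, the vectors $\Phi(x)$ and $\Phi(y)$ lie in different coordinates, so
$$\|x+y\|=\max(\|x\|,\|y\|).$$
Hence $IE+JE$ is complete, and therefore equals $(I+J)E$. By (3), $\Phi$ is onto.

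**(c)** The case $I=0$ was settled in Section 3. Suppose that $I\cong C_0(\Omega)$ is nonzero. On $E=I\oplus I$ put $\rho(f,g)=|f|+|g|$. The associated norm is that of $C_0(\Omega,\ell^1_2)$, so (F1) holds. Since $I$ is central, $\rho(ax)=(aa^*)^{1/2}\rho(x)$, and (F2) follows. For $q=\rho^2$ and $0\ne f\in I$,
$$D\big((f,0),(0,f)\big)=4|f|^2\neq0.$$
So $E$ is not Hilbert. ∎

## 6. Remarks

**The ideal in Theorem B is optimal.** In the last example, every positive element of $I$ is a value of $D$. So $I$ cannot be replaced by a smaller ideal.

**The triangle inequality is redundant when $I=0$.** In that case, let $\rho:E\to A_+$ satisfy (F2) alone. By Theorem B, $x\mapsto\omega(\rho(x)^2)^{1/2}$ is the seminorm of a positive semidefinite form for each state $\omega$. The supremum of these seminorms is $\|\rho(x)\|$, which is therefore a seminorm.

**The commutative piece.** Separately from Theorem A, [PW, Theorem 8] describes a Finsler $C_0(X)$-module $E$ as a module of sections of a Banach bundle. This also follows from the Lemma by the usual argument, which we include for completeness.

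Let $K_t$ be the ideal of functions vanishing at $t$. Put $B_t=E/K_tE$ and $x(t)=x+K_tE$. By (7), $\|x(t)\|=\rho(x)(t)$ and $(fx)(t)=f(t)x(t)$. A vector space of sections that have continuous norm functions and fill every fibre determines a unique Banach bundle topology, with continuous norm, in which those sections are continuous [FD, II.13.18]. So $E$ embeds isometrically in the module of continuous sections vanishing at infinity. Near each point, any such section is within $\varepsilon$ of an element of $E$. A partition of unity then shows that $E$ is dense, and completeness shows that it is the whole module.
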